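# Quantized derived Hamiltonian reduction by arbitrary affine groups: strict and finite models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benini, Pridham and Schenkel described the quantized dg-category of a derived cotangent stack $T^*[X/G]$, for $X$ smooth affine and $G$ reductive, by strictly equivariant modules. We give strict models for every affine algebraic group and every quantum Hamiltonian algebra. Up to direct summands, we also describe the category by finite matrices over a relative BRST complex. For cotangent stacks, we determine exactly when the original model is correct and prove independence of the quotient presentation. The results cover every smooth stack of finite type with affine stabilizers and the resolution property.

## 1. Introduction

### Previous results

Let an affine algebraic group $G$ act on a smooth affine variety $X$ over a field $k$ of characteristic $0$. Benini, Pridham and Schenkel [BPS] define the quantization $\mathrm{per}_\hbar(T^*[X/G])$ as a homotopy limit of module categories over a cosimplicial BRST algebra. Their main theorem [BPS, Proposition 3.14] identifies this limit with a category of triples $(V,\nabla,\Psi)$ and strictly equivariant maps, provided $G$ is **reductive**. They call this hypothesis crucial already for the classical limit, and expect homotopy coherent comodules without it [BPS, Remark 2.18]. To my knowledge, theirs is the best explicit description of this quantization available.

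Pridham [P1, P2] proved that quantizations exist much more generally, as curved $A_\infty$ deformations. Francis, Gwilliam and Kaipa [FGK] quantize Betti mapping stacks by factorization homology. Filtered $D$-modules on general stacks are studied through the Hodge stack by Chen [C]. These works do not give strict or finite models for the limit of [BPS].

Reductivity is a severe geometric restriction. A variety of the form $[X/G]$, with $X$ affine and $G$ reductive, is affine. By contrast, Totaro [T, Theorem 1.1] proved that a normal stack of finite type over $k$ with affine stabilizers has the resolution property if and only if it is $[X/G]$ with $X$ affine and $G$ *some* affine algebraic group. This class contains all smooth separated varieties and their quotients by affine groups [T, §2].

### Conventions

The group $G$ need not be connected. Fix a Levi decomposition $G=U\rtimes L$, with $U$ unipotent and $L$ linearly reductive. The Lie algebras are $\mathfrak g,\mathfrak u,\mathfrak l$. The group $G$ acts on $\mathcal O(G)$ by left translations.

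Complexes are cohomological, and commutators and linearity follow the Koszul sign rule. A dg-module is *cofibrant* if it is graded projective and K-projective.

A graded $k[[\hbar]]$-module is *flat* if it is $\hbar$-torsion-free and $\hbar$-adically complete in each degree. Write $\bar V=V/\hbar V$. Tensor products and direct sums of flat modules are completed. A $G$-action on a flat module is a compatible system of rational actions modulo $\hbar^m$, and $\rho$ denotes its derivative. We often use the following elementary fact.

**(N)** A map of flat complexes that is a quasi-isomorphism modulo $\hbar$ is a quasi-isomorphism.

### The setting

A *quantum Hamiltonian $G$-algebra* is a flat $k[[\hbar]]$-algebra $\mathcal A$ in degree $0$, with $\bar{\mathcal A}$ commutative, a $G$-action by automorphisms, and an equivariant linear map $\mu:\mathfrak g\to\mathcal A$ satisfying
$$[\mu(t),a]=-\hbar\,\rho(t)a .$$
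In the *cotangent case*, $\mathcal A$ is the completed Rees algebra of differential operators on $X$, and $\mu(t)$ is $-\hbar$ times the vector field of $t$. Other examples are twists by characters and Whittaker reductions of enveloping algebras.

Put $K=\Lambda\mathfrak g\otimes\mathcal A$, with exterior generators $\psi_t$ of degree $-1$. Let $B$ be $\bar K$ with the Koszul differential $d\psi_t=\bar\mu(t)$. The derived Hamiltonian reduction is $\mathcal Y=[\operatorname{Spec}B/G]$. In the cotangent case, $\mathcal Y=T^*[X/G]$.

An *equivariant complex* is a flat complex $V$ with a $G$-action and an equivariant graded $K$-module structure, such that $d$ is $\mathcal A$-linear and
$$[d,\psi_t]=\mu(t)+\hbar\rho(t).\tag{1}$$
Equivariant $K$-linear maps make these into a dg-category $\mathcal E$. The reduction $\bar V$ is an equivariant dg $B$-module. We call $V$

- *admissible* if each $V/\hbar^m$ is graded projective over $K/\hbar^m$ and $\bar V$ is cofibrant over $B$;
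- *perfect* if it is admissible and $\bar V$ is perfect over $B$.

These define full subcategories $\mathcal E^{\rm adm}\supset\mathcal E^{\rm perf}$. In the cotangent case, $\mathcal E^{\rm perf}$ is the category of triples of [BPS, Definition 3.13].

Section 3 constructs the homotopy limit $\mathrm{per}_\hbar=\mathrm{per}_\hbar(\mathcal A,G)$, following [BPS], and the canonical functor $F:\mathcal E^{\rm perf}\to\mathrm{per}_\hbar$.

### New results

A *Reynolds operator* on an equivariant graded $B$-module $J$ is an equivariant $B$-linear retraction of
$$J\to\mathcal O(G)\otimes J,\qquad j\mapsto1\otimes j.$$
It need not commute with a differential. Call $J$ *Reynolds* if it admits one, and call $V\in\mathcal E$ Reynolds if $\bar V$ is. Our first model is the full subcategory $\mathcal E^{\rm Rey}\subset\mathcal E^{\rm perf}$ of Reynolds objects.

Our second model $\mathcal C$ has all the objects of $\mathcal E^{\rm perf}$, and morphism complexes
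$$\mathcal C(V,W)=\operatorname{Hom}^L_K\big(V,\Lambda\mathfrak u^*\otimes W\big).\tag{2}$$
Here $\mathfrak u^*=(\mathfrak g/\mathfrak l)^*$ has degree $1$, and $\psi_t$ acts on the target by $\psi_t-\hbar\, i_t$, where $i_t$ is contraction. The differential is the internal one plus the Chevalley–Eilenberg differential of $\mathfrak u$. Composition uses the exterior product.

**Theorem A (strict models).** For every $G$ and every $(\mathcal A,\mu)$ there are $k[[\hbar]]$-linear quasi-equivalences
$$\mathcal C\xrightarrow{\ \sigma\ }\mathcal E^{\rm Rey}\xrightarrow{\ F\ }\mathrm{per}_\hbar .$$

For reductive $G$ both models equal $\mathcal E^{\rm perf}$, so the cotangent case recovers the theorem of [BPS].

Objects of these models may have infinite rank. The next theorem reduces to finite rank. Each finite-dimensional graded representation $E$ of $L=G/U$ gives an object $P_E=K\otimes E$ of $\mathcal C$, and
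$$\mathcal C(P_E,P_{E'})=\big(\Lambda\mathfrak u^*\otimes\Lambda\mathfrak g\otimes\mathcal A\otimes\operatorname{Hom}(E,E')\big)^L.\tag{3}$$
Let $\mathrm{Tw}$ be the dg-category of pairs $(E,\alpha)$ such that

- $\alpha\in\mathcal C(P_E,P_E)$ has degree $1$ and satisfies $d\alpha+\alpha^2=0$;
- modulo $\hbar$, $\alpha$ is strictly triangular for some direct sum decomposition of $E$.

Its morphism complexes are (3), with differential $f\mapsto df+\alpha'f-(-1)^{|f|}f\alpha$.

**Theorem B (finite model and flatness).**

1. There is a quasi-fully faithful functor $\mathrm{Tw}\to\mathrm{per}_\hbar$ whose essential image contains $M\oplus M[1]$ for every $M\in\mathrm{per}_\hbar$.
2. The morphism complexes of $\mathrm{per}_\hbar$ are flat. The classical limit functor $\mathrm{per}_\hbar/\hbar\to\mathrm{Perf}(\mathcal Y)$ is quasi-fully faithful, and its image generates $\mathrm{Perf}(\mathcal Y)$ as a thick subcategory.

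**Theorem C (exact range of the original model).** In the cotangent case, the following are equivalent.

1. The functor $F:\mathcal E^{\rm perf}\to\mathrm{per}_\hbar$ is a quasi-equivalence.
2. The $G$-module $\mathcal O(X)$ is injective.
3. Every quasi-coherent sheaf on $[X/G]$ has vanishing higher cohomology.

**Theorem D (independence of presentation).** Let $\mathcal X$ be a smooth stack of finite type over $k$ with affine stabilizers and the resolution property. Up to $k[[\hbar]]$-linear quasi-equivalence preserving the distinguished object $F(P_k)$, the category $\mathrm{per}_\hbar(T^*[X/G])$ is independent of the presentation $\mathcal X\simeq[X/G]$ with $X$ and $G$ affine.

Thus Theorems A and B describe a quantization of $T^*\mathcal X$ for every such stack.

**Sources of the ideas.** Relation (1) is the $\hbar$-version of the equivariant complexes of Beilinson–Ginzburg and Bernstein–Lunts [BL]. The BRST algebras go back to Kostant–Sternberg [KS]. Resolving by forms on $G/L$ follows Hochschild [H]. Cancellation of ghosts is used in [BPS] for strictly equivariant objects; we prove it for all objects of the limit. Twisted complexes are due to Bondal–Kapranov [BK], and the lifting argument of Section 6 is standard obstruction theory, as in Lowen [Lo].

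## 2. Equivariant complexes

### Induction

Let $E$ be a flat complex with a $G$-action. On $\mathcal A\otimes E$, the operators $\ell_t=\mu(t)+\hbar\rho(t)$ are $\mathcal A$-linear and depend equivariantly on $t$. Hence $[\ell_s,\ell_t]=\hbar\ell_{[s,t]}$.

Let $P_E=\Lambda\mathfrak g\otimes\mathcal A\otimes E$ be the Chevalley–Eilenberg chain complex for the bracket $\hbar[\, ,]$ and this action. For $m\in\mathcal A\otimes E$,
$$\begin{aligned}
d(\psi_{t_1}\cdots\psi_{t_p}m)={}&\sum_i(-1)^{i-1}\psi_{t_1}\cdots\widehat{\psi_{t_i}}\cdots\psi_{t_p}\,\ell_{t_i}m+(-1)^p\psi_{t_1}\cdots\psi_{t_p}\,dm\\
&+\hbar\sum_{i<j}(-1)^{i+j-1}\psi_{[t_i,t_j]}\psi_{t_1}\cdots\widehat{\psi_{t_i}}\cdots\widehat{\psi_{t_j}}\cdots\psi_{t_p}m .
\end{aligned}$$
Cartan's formula gives (1). Conversely, (1) forces the displayed formula in every equivariant complex. Therefore
$$\mathcal E(P_E,W)=\operatorname{Hom}^G(E,W)\tag{4}$$
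as complexes. We have $\bar P_E=B\otimes\bar E$. For a representation $E$ over $k$, write $P_E$ for $P_{E[[\hbar]]}$. Put $P=P_k$.

### Tensoring with forms

Let $R=\Omega^\bullet(Z)$ be the de Rham algebra of a smooth affine $G$-variety. Its contractions satisfy $[d,\iota_t]=\rho(t)$. For $V\in\mathcal E$, give $R\otimes V$ the diagonal $G$-action and the operators
$$\psi_t=\hbar\,\iota_t\otimes1+1\otimes\psi_t.$$
Then $R\otimes V$ satisfies (1). The unit and multiplication of $R$ give closed morphisms $V\to R\otimes V$ and $R\otimes R\otimes V\to R\otimes V$ in $\mathcal E$.

Put $S=\Omega^\bullet(G/L)$. Since $G/L\cong U$ is an affine space, $k\to S$ is a homotopy equivalence of complexes of vector spaces. By Frobenius reciprocity, evaluation at the base point identifies
$$\mathcal E(V,S\otimes W)$$
with the complex (2). We use this description of $\mathcal C(V,W)$ from now on. Composition uses multiplication in $S$. Formula (3) follows from (4).

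Define $\sigma(V)=S\otimes V$, and let $\sigma(f)$ be the $S$-linear extension of $f$. This is a dg-functor $\mathcal C\to\mathcal E$.

**Lemma 1.**

(a) For every equivariant dg $B$-module $J$, each $S^p\otimes J$ has a Reynolds operator commuting with the differential of $J$.

(b) Let $J\to J'$ be a map of equivariant graded $K/\hbar^m$-modules, where $J$ is a Reynolds $B$-module. If it has a $K$-linear retraction, it has an equivariant one.

(c) If $V$ is admissible, then $S\otimes V$ is admissible and Reynolds. If $V$ is perfect, so is $S\otimes V$.

*Proof.* (a) Multiplication in $\mathcal O(G)$ gives such an operator on $\mathcal O(G)\otimes J$. Such operators pass to finite sums and direct summands. Now
$$S^p=(\mathcal O(G)\otimes\Lambda^p\mathfrak u^*)^L,$$
with $L$ acting on $G$ on the right. Averaging over $L$ makes $S^p$ a $G$-equivariant summand of a finite sum of copies of $\mathcal O(G)$.

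(b) Let $\phi$ be a retraction. Define $\tilde\phi:J'\to\mathcal O(G)\otimes J$ by $\tilde\phi(v)(x)=x\,\phi(x^{-1}v)$. This map is equivariant and $K$-linear, and restricts to $j\mapsto1\otimes j$ on $J$. Compose it with a Reynolds operator.

(c) The graded $K$-submodules $S^{\le p}\otimes V$ have successive quotients $S^p\otimes V$, on which $K$ acts through $V$ alone. This gives projectivity modulo each $\hbar^m$. The dg $B$-module $S\otimes\bar V$ is cofibrant and homotopy equivalent to $\bar V$. It is Reynolds by (a). ∎

**Lemma 2.** If $V$ is admissible and $W$ is Reynolds, then $\mathcal E(V,W)$ is flat, with reduction $\operatorname{Hom}^G_B(\bar V,\bar W)$.

*Proof.* Take a homogeneous equivariant $K$-linear map $V/\hbar^{m+1}\to W/\hbar^m$, and pull back along it the extension
$$0\to\bar W\to W/\hbar^{m+1}\to W/\hbar^m\to0.$$
The pullback splits $K$-linearly by projectivity. It splits equivariantly by Lemma 1(b). So the map lifts to $W/\hbar^{m+1}$, and by iteration to $W$.

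Since $W$ is torsion-free, a morphism vanishing modulo $\hbar^m$ is uniquely $\hbar^m$ times a morphism. Completeness of $W$ finishes the proof. ∎

## 3. The homotopy limit

### The BRST algebras

For $R$ as above, give $R\otimes K$ the smash product algebra structure, in which $[\psi_t,r]=\hbar\,\iota_tr$ and $\mathcal A$ commutes with $R$. This algebra acts equivariantly on every $R\otimes V$. The identification $R\otimes K=R\otimes P$ gives it a differential.

For $x\in R\otimes P$ and a $G$-*invariant* $m\in R\otimes V$, we have
$$d(xm)=(dx)m+(-1)^{|x|}x\,dm.$$
For $x\in P$, this is (4) applied to the inclusion of $(R\otimes V)^G$. The general case follows from the Leibniz rule for $R$. Thus $(R\otimes P)^G$ is a dg-algebra and $(R\otimes V)^G$ is a dg-module over it, functorially in $Z$ and $V$.

Let $G$ act diagonally on the left of $G^{n+1}=\{(x_0,\dots,x_n)\}$. Put
$$R_n=\Omega^\bullet(G^{n+1}),\qquad \mathfrak A_n=(R_n\otimes P)^G,\qquad F_nV=(R_n\otimes V)^G.$$
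Omitting and repeating coordinates makes these objects cosimplicial.

To make them explicit, put $g_j=x_{j-1}^{-1}x_j$. For $\theta\in\mathfrak g^*$, put $\theta^{\langle j\rangle}=\langle\theta,x_j^{-1}dx_j\rangle$. These *ghosts* generate an exterior algebra $\Lambda_n=\Lambda((\mathfrak g^*)^{\oplus(n+1)})$, and $R_n^G=\Lambda_n\otimes\mathcal O(G^n)$.

For any fixed $j$, sending $v$ to the invariant function $x_j\cdot v$ gives a graded isomorphism
$$\Lambda_n\otimes\mathcal O(G^n)\otimes V\ \cong\ F_nV.\tag{5}$$
For $V=P$, the same map embeds $K$ as a graded subalgebra of $\mathfrak A_n$. So (5) says that $F_nV\cong\mathfrak A_n\otimes_KV$. Since this holds for every $j$, all the base change maps
$$\mathfrak A_n\otimes_{\mathfrak A_m}F_mV\to F_nV\tag{6}$$
are isomorphisms.

Write $\tilde v=x_0\cdot v$, and choose dual bases $t_b,\theta^b$. Contracting and differentiating gives
$$\begin{gathered}
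[\tilde\psi_t,\theta^{\langle j\rangle}]=-\hbar\,\langle\theta,\mathrm{Ad}_{(g_1\cdots g_j)^{-1}}t\rangle,\\
d\tilde a=\theta^{b\langle0\rangle}\,\widetilde{\rho(t_b)a},\qquad
d\tilde\psi_t=\widetilde{\mu(t)}+\theta^{b\langle0\rangle}\,\tilde\psi_{[t_b,t]}.
\end{gathered}\tag{7}$$
The subalgebra $\mathcal O(G^n)$ is central, and $\mathcal A$ commutes with the ghosts. On $R_n^G$, the differential is the Chevalley–Eilenberg differential for right translation of the $x_j$.

In the cotangent case these are exactly the relations, differentials and cosimplicial maps of the algebras $\mathfrak A_\hbar^{n\bullet}$ of [BPS, §3.3]. We read the algebras, coactions and induction functors there as completed, since the modules are required to be complete.

### The local categories

Let $I_n\subset\bar{\mathfrak A}_n$ be the dg-ideal generated by the ghosts, and put $O_n=\mathcal O(G^{n+1})$. Then
$$B_n:=\bar{\mathfrak A}_n/I_n=(O_n\otimes B)^G\cong\mathcal O(G^n)\otimes B.$$
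The simplicial derived scheme $\operatorname{Spec}B_\bullet$ is the nerve of the action groupoid presenting $\mathcal Y$.

Let $\mathcal Q_n$ be the dg-category of cofibrant $B_n$-modules. Let $\mathcal P_n$ be the dg-category of flat dg $\mathfrak A_n$-modules $M$ such that each $M/\hbar^m$ is graded projective over $\mathfrak A_n/\hbar^m$, and
$$\kappa M:=\bar M/I_n\bar M$$
lies in $\mathcal Q_n$. We impose no finiteness condition yet. Induction makes $\kappa:\mathcal P_\bullet\to\mathcal Q_\bullet$ a map of cosimplicial dg-categories. As usual, we suppress the coherence isomorphisms of tensor products.

### The limit

We use the following model for the homotopy limit of a cosimplicial dg-category $\mathcal D_\bullet$. It is due to Block–Holstein–Wei [BHW] and, in general, to Arkhipov–Ørsted [AO, §4]. The latter order the vertices oppositely, which does not affect the limit.

For $M\in\mathcal D_0$, let $M_{(i)}\in\mathcal D_n$ be its image under the $i$-th vertex. A cochain of bidegree $(n,q)$ from $M$ to $M'$ is an element of degree $q$ of $\mathcal D_n(M_{(n)},M'_{(0)})$. For $u,v$ of bidegrees $(n,q),(r,s)$, put
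$$\delta u=(-1)^ndu+\sum_{i=1}^n(-1)^i\partial^iu,\qquad
u\cdot v=(-1)^{qr}u_{0\dots n}\circ v_{n\dots n+r},$$
where $\partial^i$ are the cofaces and the subscripts denote the front and back faces.

An object of the limit is a pair $(M,a)$, where $a=(a_n)_{n\ge1}$, the cochain $a_n$ has bidegree $(n,1-n)$, the map $a_1$ is a homotopy equivalence, and $\delta a+a\cdot a=0$. The morphism complex is
$$\prod_{n\ge0}\mathcal D_n(M_{(n)},M'_{(0)})[-n],\qquad Df=\delta f+a'\cdot f-(-1)^{|f|}f\cdot a.\tag{8}$$

Let $\mathcal H$ and $\mathcal Q$ be these limits for $\mathcal P_\bullet$ and $\mathcal Q_\bullet$. Both have shifts, cones and arbitrary direct sums, formed on the underlying modules, and $\kappa:\mathcal H\to\mathcal Q$ preserves them. By descent, $\mathcal Q$ is a model for $\mathrm{QCoh}(\mathcal Y)$. Define
$$\mathrm{per}_\hbar=\{M\in\mathcal H:\ \kappa M\text{ is perfect}\}.$$

The isomorphisms (6) give $F_0V$ a descent datum with $a_n=0$ for $n\ge2$. This defines a dg-functor $F:\mathcal E^{\rm adm}\to\mathcal H$ preserving direct sums.

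Similarly, let $\bar{\mathcal E}$ be the dg-category of equivariant dg $B$-modules that are cofibrant over $B$, with morphisms $\operatorname{Hom}^G_B$. The modules $(O_n\otimes J)^G$ define a dg-functor $J\mapsto[J]$ from $\bar{\mathcal E}$ to $\mathcal Q$. We have $\kappa FV=[\bar V]$.

**Comparison with [BPS].** The local categories there are full subcategories of the $\mathcal P_n$, consisting of Chevalley–Eilenberg modules with $\kappa M$ perfect. They contain $F_nV$ for perfect $V$. By the explicit model, their homotopy limit is a full subcategory of our $\mathrm{per}_\hbar$ containing $F(\mathcal E^{\rm perf})$. Theorem A therefore shows that this inclusion is a quasi-equivalence, so all our results apply to the category defined in [BPS].

### Compact generation

We use two published results.

- In characteristic $0$, the irreducible representations of an affine algebraic group $G$ are compact generators of $\mathrm{QCoh}(BG)$ [HR, Theorem A].
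- In a triangulated category with coproducts and a set of compact generators, a triangulated subcategory that is closed under coproducts and contains the generators is everything. Every compact object is a summand of an object built from the generators by finitely many shifts and cones [Ne].

The map $\mathcal Y\to BG$ is affine, so its direct image is conservative and preserves sums. Hence the objects $[B\otimes\lambda]$, for $\lambda$ irreducible, are compact generators of $H^0\mathcal Q$. These $\lambda$ factor through $L$.

The generators are perfect and include the unit. Since perfect objects are dualizable, compact and perfect objects of $H^0\mathcal Q$ coincide.

## 4. Comparisons modulo $\hbar$

**Proposition 3.** For all $M,M'\in\mathcal H$, the complex $\mathcal H(M,M')$ is flat, and
$$\mathcal H(M,M')/\hbar\to\mathcal Q(\kappa M,\kappa M')$$
is a quasi-isomorphism. Consequently $H^0\kappa$ detects zero objects and isomorphisms.

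*Proof.* By projectivity, each morphism complex in $\mathcal P_n$ is flat, and its reduction is the Hom complex over $\bar{\mathfrak A}_n$. Products preserve flatness and commute with reduction. So $\mathcal H(M,M')$ is flat, and its reduction is
$$\prod_n\operatorname{Hom}_{\bar{\mathfrak A}_n}(\bar M_{(n)},\bar M'_{(0)})[-n].$$

Filter this complex by requiring the $n$-th component to take values in $I_n^p\bar M'_{(0)}$ for every $n$. The differential (8) preserves the filtration. The filtration is finite on each factor, hence complete.

Put $N=\kappa M$ and $N'=\kappa M'$. We have $I_n^p/I_n^{p+1}=\Lambda_n^p\otimes B_n$, and $d\theta^{\langle j\rangle}\in I_n^2$. Projectivity therefore gives
$$\mathrm{gr}^p=\prod_n\Lambda_n^p\otimes\mathcal Q_n(N_{(n)},N'_{(0)})[-n],$$
with zero internal differential on $\Lambda_n^p$. In particular $\mathrm{gr}^0=\mathcal Q(N,N')$. It suffices to show that $\mathrm{gr}^p$ is acyclic for $p>0$.

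Filter $\mathrm{gr}^p$ by $n$. The resulting spectral sequence has
$$E_1^n=\Lambda_n^p\otimes h_n,\qquad h_n=H^*\mathcal Q_n(N_{(n)},N'_{(0)}).$$
The Maurer–Cartan equation makes the classes of $\kappa a_1$ and $\kappa a'_1$ invertible cocycles. They are therefore ordinary descent data in the homotopy categories, and make $h_\bullet$ a cosimplicial graded vector space. By (8), $d_1$ is the alternating sum of the cofaces of $\Lambda^p_\bullet\otimes h_\bullet$.

Let $T_n$ be the vector space with basis $e_0,\dots,e_n$, made cosimplicial by the action on indices. Its normalized complex is the isomorphism $ke_0\to k(e_1-e_0)$, so it is acyclic. We have $\Lambda_n^p=\Lambda^p(\mathfrak g^*\otimes T_n)$. In characteristic $0$, this makes $\Lambda^p_\bullet\otimes h_\bullet$ a direct summand of
$$(\mathfrak g^*\otimes T_\bullet)^{\otimes p}\otimes h_\bullet.$$
For $p>0$ the latter is acyclic, by the Eilenberg–Zilber and Künneth theorems. Thus $E_2=0$.

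It follows that a cocycle of filtration at least $n$ can be moved into filtration at least $n+1$ by subtracting the boundary of a cochain of filtration at least $n-1$. These corrections converge in the product. Hence $\mathrm{gr}^p$ is acyclic.

Finally, if $\kappa M\simeq0$, then $\mathcal H(M,M)$ is acyclic by (N), so $M\simeq0$. Applying this to cones shows that $H^0\kappa$ detects isomorphisms. ∎

**Lemma 4.** Let $V,J\in\bar{\mathcal E}$, with $J$ Reynolds. Then $\operatorname{Hom}^G_B(V,J)\to\mathcal Q([V],[J])$ is a quasi-isomorphism.

*Proof.* Descent along the trivial torsor $G^{n+1}\to G^n$ identifies this map with the coaugmentation
$$\epsilon_J:\operatorname{Hom}^G_B(V,J)\to\mathrm{Tot}^{\Pi}\operatorname{Hom}^G_B(V,O_\bullet\otimes J).\tag{9}$$
This makes sense for every equivariant dg $B$-module $J$. Both sides preserve exact sequences in $J$ that split as equivariant graded $B$-modules.

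Suppose first that $J$ has a Reynolds operator commuting with $d$. Applying it to the last factor of $O_n=\mathcal O(G)^{\otimes(n+1)}$ gives an extra codegeneracy commuting with $d$. So $\epsilon_J$ is a homotopy equivalence.

For arbitrary $J$, this applies to each $S^p\otimes J$, by Lemma 1(a). The finite graded-split filtration $S^{\ge p}\otimes J$ then shows that $\epsilon_{S\otimes J}$ is a quasi-isomorphism.

Now let $J$ be Reynolds. The sequence
$$0\to J\to S^0\otimes J\to\cdots\to S^{\dim U}\otimes J\to0$$
is split exact over $B$, and all its terms are Reynolds. By Lemma 1(b), its first map splits as a map of equivariant graded modules. The cokernel is a summand of a Reynolds module, hence Reynolds. By induction, the whole sequence splits in this way.

The sequence is finite, so $J\to S\otimes J$ induces quasi-isomorphisms on both sides of (9). Hence $\epsilon_J$ is a quasi-isomorphism. ∎

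## 5. Proof of Theorem A

We prove a slightly more general statement, which will also give Theorem D. Primes refer to a second quantum Hamiltonian algebra, possibly for a different group.

**Proposition 5.** Let $\Theta:\mathcal E^{\rm adm}\to\mathcal H'$ be a $k[[\hbar]]$-linear dg-functor preserving direct sums. Suppose there are a dg-functor $\bar\Theta:\bar{\mathcal E}\to\mathcal Q'$ and a triangulated equivalence $e:H^0\mathcal Q\to H^0\mathcal Q'$ such that

- $\kappa\Theta V=\bar\Theta\bar V$, as dg-functors of $V$;
- $H^0\bar\Theta\cong e\circ[-]$.

Then $\Theta V\to\Theta(S\otimes V)$ is invertible in $H^0\mathcal H'$ for every admissible $V$, and $\Theta$ restricts to a quasi-equivalence $\mathcal E^{\rm Rey}\to\mathrm{per}'_\hbar$.

*Proof.* The map $[\bar V]\to[S\otimes\bar V]$ is invertible in $H^0\mathcal Q$. The first claim follows from Proposition 3.

*Morphisms.* Let $V,W$ be admissible, with $W$ Reynolds. We claim that
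$$\mathcal E(V,W)\to\mathcal H'(\Theta V,\Theta W)\tag{10}$$
is a quasi-isomorphism. By Lemma 2, Proposition 3 and (N), it suffices to prove this for
$$\operatorname{Hom}^G_B(\bar V,\bar W)\to\mathcal Q'(\bar\Theta\bar V,\bar\Theta\bar W).$$
On $H^0$ it follows from Lemma 4 and the equivalence $e$. Shifting $W$ gives the other degrees.

*Objects.* Let $\mathcal I\subset H^0\mathcal H'$ be the essential image of $\Theta$. It is closed under shifts and coproducts. By (10), every morphism $\Theta V\to\Theta W\cong\Theta(S\otimes W)$ comes from a closed morphism $V\to S\otimes W$. The cone of that morphism is admissible, so $\mathcal I$ is closed under cones.

For an irreducible representation $\lambda$, let $C_\lambda\in\mathcal I$ be the cone of multiplication by $\hbar$ on $\Theta P_\lambda$. By Proposition 3, naturally in $M$,
$$\mathcal H'(C_\lambda,M)[1]\simeq\mathcal H'(\Theta P_\lambda,M)/\hbar\simeq\mathcal Q'\big(\bar\Theta(B\otimes\lambda),\kappa M\big).$$
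The objects $\bar\Theta(B\otimes\lambda)\cong e[B\otimes\lambda]$ are compact generators of $H^0\mathcal Q'$. The functor $\kappa$ preserves coproducts and detects zero objects. Therefore the $C_\lambda$ are compact generators of $H^0\mathcal H'$, and $\mathcal I=H^0\mathcal H'$.

Since $e$ preserves and reflects compactness, $\Theta V$ lies in $\mathrm{per}'_\hbar$ exactly when $V$ is perfect. In that case $\Theta V\cong\Theta(S\otimes V)$, and $S\otimes V\in\mathcal E^{\rm Rey}$. ∎

**Proof of Theorem A.** Apply Proposition 5 with $\Theta=F$ and $e=\mathrm{id}$. It shows that $F:\mathcal E^{\rm Rey}\to\mathrm{per}_\hbar$ is a quasi-equivalence and that $H^0(F\sigma)$ is essentially surjective.

It remains to show that $\sigma$ is quasi-fully faithful. The composite
$$\mathcal E(V,S\otimes W)\xrightarrow{\sigma}\mathcal E(S\otimes V,S\otimes W)\to\mathcal E(V,S\otimes W)$$
is the identity, where the second map is restriction. Modulo $\hbar$, restriction is a quasi-isomorphism by Lemmas 2 and 4, because $[\bar V]\cong[S\otimes\bar V]$. So $\sigma$ is a quasi-isomorphism on morphism complexes modulo $\hbar$, and (N) completes the proof. ∎

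## 6. Proof of Theorem B

Part 2 follows from Proposition 3, since the image contains the compact generators $\kappa FP_\lambda=[B\otimes\lambda]$. We prove part 1.

**Realization.** For $(E,\alpha)\in\mathrm{Tw}$, put
$$N(E,\alpha)=(S\otimes P_E,\ d+\sigma(\alpha)).$$
This is an equivariant complex, because $\sigma(\alpha)$ is equivariant and $K$-linear. It is Reynolds, and graded projective modulo each $\hbar^m$, by Lemma 1(c). By triangularity, its reduction is a finite iterated graded-split extension of modules $S\otimes B\otimes E_i$. Hence $N(E,\alpha)\in\mathcal E^{\rm Rey}$.

Thus $\sigma$ extends to a dg-functor $N:\mathrm{Tw}\to\mathcal E^{\rm Rey}$. Modulo $\hbar$, triangularity gives finite filtrations of the morphism complexes. On their graded pieces $N$ is $\sigma$, which is a quasi-isomorphism modulo $\hbar$ by Section 5. So $N$ is quasi-fully faithful modulo $\hbar$, and then over $k[[\hbar]]$ by (N). The required functor is $FN$.

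**The classical object.** Consider pairs $(E,\bar\alpha)$ satisfying the conditions of $\mathrm{Tw}$ in $\mathcal C/\hbar$. They form a dg-category closed under shifts and cones. The same filtration argument and Lemma 4 show that it embeds quasi-fully faithfully in $\mathcal Q$. Its essential image $\mathcal T$ is therefore a triangulated subcategory containing the compact generators.

Let $M\in\mathrm{per}_\hbar$. Then $\kappa M\oplus Z\in\mathcal T$ for some $Z$. The cone of the endomorphism $0\oplus\mathrm{id}_Z$ shows that $\kappa M\oplus\kappa M[1]\in\mathcal T$. Represent this object by $\bar N=N(E,\bar\alpha)$.

By Theorem A, $M\oplus M[1]\cong FW$ for some $W\in\mathcal E^{\rm Rey}$. By Lemma 4, there is a closed equivariant map $\bar f:\bar N\to\bar W$ inducing an isomorphism in $H^0\mathcal Q$. Write $d_{\bar\alpha}$ for the twisted differentials. Lemma 4 and the filtration argument show that
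$$\big(\mathcal C(P_E,P_E)/\hbar,\ d_{\bar\alpha}\big)\to\operatorname{Hom}^G_B(\bar N,\bar W),\qquad\beta\mapsto\bar f\beta,\tag{11}$$
is a quasi-isomorphism. Here and below we omit $\sigma$ from the notation.

**Lifting.** Lift $\bar\alpha$ to $\alpha\in\mathcal C(P_E,P_E)$. By Lemma 2, lift $\bar f$ to $f\in\mathcal E(S\otimes P_E,W)$. The errors
$$\omega=d\alpha+\alpha^2,\qquad\eta=df-f\alpha$$
satisfy
$$d\omega+[\alpha,\omega]=0,\qquad d\eta+\eta\alpha=-f\omega.$$
Suppose both errors are divisible by $\hbar^m$, as they are for $m=1$. Let $\omega_m,\eta_m$ be the reductions of $\hbar^{-m}\omega$ and $\hbar^{-m}\eta$. Then
$$d_{\bar\alpha}\omega_m=0,\qquad d_{\bar\alpha}\eta_m=-\bar f\omega_m.$$
The cone of (11) is acyclic, so there are $\beta$ of degree $1$ and $\gamma$ of degree $0$ with
$$\omega_m+d_{\bar\alpha}\beta=0,\qquad\eta_m+d_{\bar\alpha}\gamma-\bar f\beta=0.$$
Lift $\beta$ and $\gamma$, and replace $(\alpha,f)$ by $(\alpha+\hbar^m\beta,\ f+\hbar^m\gamma)$. Both errors are now divisible by $\hbar^{m+1}$.

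In the limit we obtain $(E,\alpha)\in\mathrm{Tw}$ and a closed map $f:N(E,\alpha)\to W$ lifting $\bar f$. By Proposition 3, $Ff$ is invertible in $H^0\mathcal H$. Hence $FN(E,\alpha)\cong M\oplus M[1]$. ∎

## 7. Cotangent stacks

Write $A=\mathcal O(X)$. Then
$$B=\operatorname{Sym}_A(A\otimes\mathfrak g\to T_X),$$
with $T_X$ in degree $0$. An $\mathcal A$-module structure on a flat module is the same as an $A$-module structure with an integrable $\hbar$-connection $\nabla$. The element $\mu(t)$ acts by $-\nabla_{\xi_t}$, where $\xi_t$ is the derivation $\rho(t)$ of $A$.

### Proof of Theorem C

$(2)\Rightarrow(1),(3)$. By injectivity, $k\to A$ extends to an equivariant linear map $\tau:\mathcal O(G)\to A$. The map $h\otimes j\mapsto\tau(h)j$ is a Reynolds operator on every equivariant $B$-module. So $\mathcal E^{\rm Rey}=\mathcal E^{\rm perf}$, and Theorem A gives (1).

The same formula makes every equivariant $A$-module $J$ a summand of the injective $G$-module $\mathcal O(G)\otimes J$. Since $H^i([X/G],J)=H^i(G,J)$, we obtain (3).

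$(3)\Rightarrow(2)$. For every finite-dimensional representation $\lambda$,
$$\operatorname{Ext}^1_G(\lambda,A)=H^1([X/G],\lambda^*\otimes\mathcal O)=0.$$
By Baer's criterion for rational representations, $A$ is injective.

$(1)\Rightarrow(2)$. For finite-dimensional $\lambda$, the complex $\mathcal E(P_\lambda,P)=\operatorname{Hom}^G(\lambda,P)$ vanishes in positive degrees. If $F$ is a quasi-equivalence, the flat complex $\mathcal H(FP_\lambda,FP)$ has no positive cohomology. By the long exact sequence for multiplication by $\hbar$, neither does its reduction.

By Proposition 3 and (9), that reduction is quasi-isomorphic to
$$\mathrm{Tot}^\Pi\operatorname{Hom}^G(\lambda,O_\bullet\otimes B).$$
Since $A=\operatorname{Sym}^0$ is an equivariant summand of the complex $B$, its cohomology contains $\operatorname{Ext}^*_G(\lambda,A)$ as a summand. So $\operatorname{Ext}^1_G(\lambda,A)=0$, and $A$ is injective. ∎

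### Proof of Theorem D

A presentation exists by Totaro's theorem. In any presentation, $X$ is smooth of finite type, because it is a $G$-torsor over $\mathcal X$.

Given presentations $[X_1/G_1]$ and $[X_2/G_2]$, the fibre product $X_1\times_{\mathcal X}X_2$ is a $G_2$-torsor over $X_1$ and a $G_1$-torsor over $X_2$. It is therefore smooth and affine, and it presents $\mathcal X$ with group $G_1\times G_2$. So it suffices to compare $(X,G)$ with $(X',G')$, where $G'=G\times H$ and $q:X'\to X$ is a $G$-equivariant $H$-torsor. Put $A'=\mathcal O(X')$.

**Pullback.** For $V\in\mathcal E$, put $q^*V=A'\otimes_AV$. Give it the diagonal $G'$-action, with $H$ acting trivially on $V$. Set $\psi_{(t,s)}=1\otimes\psi_t$ for $(t,s)\in\mathfrak g\oplus\mathfrak h$. Use the pulled-back connection
$$\nabla_\xi(b\otimes v)=\hbar\,\xi(b)\otimes v+\sum_i bb_i\otimes\nabla_{\zeta_i}v,\qquad dq(\xi)=\sum_i b_i\otimes\zeta_i.$$
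Since $dq(\xi_{(t,s)})=1\otimes\xi_t$, we have
$$\big(\mu'(t,s)+\hbar\rho(t,s)\big)(b\otimes v)=b\otimes\big(\mu(t)+\hbar\rho(t)\big)v.$$
So (1) holds. As $A'$ is flat over $A$, we obtain a dg-functor $q^*:\mathcal E\to\mathcal E'$.

**Admissible replacement.** By (4), $W\mapsto P'_W$ is a comonad on $\mathcal E'$. Let $\operatorname{Bar}W\to W$ be the completed direct sum totalization of its simplicial bar construction. Modulo each $\hbar^m$, it is graded free over $K'/\hbar^m$. Modulo $\hbar$, it is the usual bar resolution $\operatorname{Bar}_{B'}\bar W$ over the field $k$, which is cofibrant. Hence $\operatorname{Bar}W$ is admissible.

We obtain a dg-functor preserving direct sums,
$$\Theta=F'\circ\operatorname{Bar}\circ\,q^*:\mathcal E^{\rm adm}\to\mathcal H'.$$

**Classical limit.** Put $B''=A'\otimes_AB$. The surjection of complexes of projective $A'$-modules
$$(A'\otimes\mathfrak g'\to T_{X'})\longrightarrow A'\otimes_A(A\otimes\mathfrak g\to T_X)$$
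has kernel $A'\otimes\mathfrak h\xrightarrow{\sim}T_{X'/X}$. It is therefore a homotopy equivalence, and induces an equivariant quasi-isomorphism $B'\to B''$. Also, $\operatorname{Spec}B''$ is an $H$-torsor over $\operatorname{Spec}B$. Thus both maps
$$\mathcal Y\xleftarrow{\ \pi\ }[\operatorname{Spec}B''/G']\xrightarrow{\ i\ }\mathcal Y'$$
are equivalences. Put $e=(i^*)^{-1}\pi^*$.

The classical limit of $\Theta$ is $\bar\Theta J=[\operatorname{Bar}_{B'}(B''\otimes_BJ)]$. The natural equivariant map
$$B''\otimes_{B'}\operatorname{Bar}_{B'}(B''\otimes_BJ)\to B''\otimes_BJ$$
is a quasi-isomorphism, because $B'\to B''$ is one and the bar resolution is cofibrant. Hence $H^0\bar\Theta\cong e\circ[-]$. Proposition 5 now gives quasi-equivalences
$$\mathrm{per}_\hbar(T^*[X/G])\xleftarrow{\ F\ }\mathcal E^{\rm Rey}\xrightarrow{\ \Theta\ }\mathrm{per}_\hbar(T^*[X'/G']).$$

**The distinguished object.** By (4), the invariant cocycle $1\otimes1$ defines a map $P'\to q^*P$. Its reduction is $B'\to B''$. So both maps in
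$$P'\leftarrow\operatorname{Bar}P'\to\operatorname{Bar}q^*P$$
are quasi-isomorphisms modulo $\hbar$. By Proposition 3, $F'P'\cong\Theta P$. The object $S\otimes P\in\mathcal E^{\rm Rey}$ therefore maps to the distinguished object on both sides. ∎

## 8. Examples

**The additive group.** Let $X$ be a point and $G=\mathbb G_a$. The strict endomorphism algebra of $P$ is the graded commutative algebra $\Lambda[\psi][[\hbar]]$. By Theorem A and (7), the endomorphism algebra of $FP$ is quasi-isomorphic to the opposite of
$$k[[\hbar]]\langle\theta,\psi\rangle/(\theta^2,\ \psi^2,\ \theta\psi+\psi\theta+\hbar),\qquad|\theta|=1,\quad|\psi|=-1,\quad d=0.$$
The unmodified model thus misses the noncommutativity of this algebra entirely.

**Flag varieties.** Take $X$ to be a connected reductive group and $G\subset X$ a parabolic subgroup. Formula (3) then gives a finite model for the quantization of $T^*(X/G)$, with $\dim X/G$ ghosts. For $T^*\mathbb P^1$, one ghost suffices. By Theorem C, the unmodified model fails whenever $\dim X/G>0$.

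**Lattice gauge theory.** For a connected graph with first Betti number $b$, contracting a spanning tree identifies the stack of connections of [BPS, §4] with $[G^b/G]$. By Theorem D, its quantized category depends only on $G$ and $b$, up to quasi-equivalence. In particular, it is invariant under subdivision of edges, for every affine gauge group.

## References

- [AO] S. Arkhipov, S. Ørsted, *Homotopy limits in the category of dg-categories in terms of $A_\infty$-comodules*, arXiv:1812.03583.
- [BHW] J. Block, J. Holstein, Z. Wei, *Explicit homotopy limits of dg-categories and twisted complexes*, arXiv:1511.08659.
- [BK] A. Bondal, M. Kapranov, *Enhanced triangulated categories*, Mat. Sb. 181 (1990).
- [BL] J. Bernstein, V. Lunts, *Localization for derived categories of $(\mathfrak g,K)$-modules*, J. Amer. Math. Soc. 8 (1995).
- [BPS] M. Benini, J. P. Pridham, A. Schenkel, *Quantization of derived cotangent stacks and gauge theory on directed graphs*, arXiv:2201.10225. Numbering follows the version of May 2023.
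- [C] H. Chen, *Categorical cyclic homology and filtered $\mathcal D$-modules on stacks: Koszul duality*, arXiv:2301.06949.
- [FGK] J. Francis, O. Gwilliam, R. Kaipa, *Quantization of Betti mapping stacks*, arXiv:2611.16137.
- [H] G. Hochschild, *Cohomology of algebraic linear groups*, Illinois J. Math. 5 (1961).
- [HR] J. Hall, D. Rydh, *Algebraic groups and compact generation of their derived categories of representations*, arXiv:1405.1890.
- [KS] B. Kostant, S. Sternberg, *Symplectic reduction, BRS cohomology, and infinite-dimensional Clifford algebras*, Ann. Physics 176 (1987).
- [Lo] W. Lowen, *Obstruction theory for objects in abelian and derived categories*, Comm. Algebra 33 (2005).
- [Ne] A. Neeman, *The Grothendieck duality theorem via Bousfield's techniques and Brown representability*, J. Amer. Math. Soc. 9 (1996).
- [P1] J. P. Pridham, *Deformation quantisation for unshifted symplectic structures on derived Artin stacks*, arXiv:1604.04458.
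- [P2] J. P. Pridham, *Quantisation of derived Poisson structures*, arXiv:1708.00496.
- [T] B. Totaro, *The resolution property for schemes and stacks*, arXiv:math/0207210.
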